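# Truncation closed and initial embeddings of closed H-fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every closed H-field, in particular every maximal Hardy field, is isomorphic to a truncation closed subfield of a Hahn field over its own constant field and value group, with termwise differentiation. If its constant field is ℝ and its derivation is small, it is isomorphic to an initial subfield of the surreal numbers with the Berarducci–Mantova derivation. These are differential analogues of theorems of Kaplansky, Mourgues–Ressayre and Ehrlich. We also show that differential-algebraic closure preserves truncation closedness in the field of transseries, and that the differential Kaplansky theorem fails for general Hardy fields.

## 1. Introduction

A real closed field with a convex valuation embeds into the Hahn field over its residue field and value group (Kaplansky [Ka]). The image can be taken truncation closed (Mourgues–Ressayre [MR]; see also [Fo]). Every real closed field is isomorphic to an initial subfield of the field $\mathbf{No}$ of surreal numbers (Ehrlich [Eh]). There are versions for exponential fields [Re, EK].

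In asymptotic differential algebra the role of real closed fields is played by *closed* H-fields, that is, Liouville closed ω-free newtonian H-fields [ADH]. Every H-field extends to a closed one. Examples are the field $\mathbb T$ of transseries, every maximal Hardy field [ADH3], and $\mathbf{No}$ with the Berarducci–Mantova derivation [BM, ADH1]. To our knowledge, the best previous results in this setting are the following.

* Camacho [Ca] proved that the Liouville closure of a truncation closed differential subfield of $\mathbb T$ is truncation closed, under a splitting hypothesis on its monomials. He asked whether the same holds for the newtonization.
* Aschenbrenner, van den Dries and van der Hoeven [ADH1] embedded every H-field with small derivation and constant field $\mathbb R$ into $\mathbf{No}$, without control of the image. They asked when the image can be made initial [ADH2, after Theorem 5.3]. This was known for $\mathbb T$ [EK] and, under the continuum hypothesis, for maximal Hardy fields [ADH4].
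* Van der Hoeven [H2] realized the differentially algebraic transseries as a Hardy field, and [AD] does this for $\mathbb T$. In the converse direction, Matusinski [Ma] stated a differential Kaplansky conjecture for Hardy fields, and asked which valued differential fields admit such an embedding.

Call a derivation of a Hahn field $C[[M]]$ *strongly linear* if it is $C$-linear and commutes with sums of summable families.

**Theorem A.** *Let $K$ be a real closed ω-free newtonian H-field with constant field $C$, for example any closed H-field. Then there are*

* *a subgroup $M\subseteq K^{>0}$ mapped bijectively onto the value group of $K$,*
* *a strongly linear derivation making $C[[M]]$ an H-field, and*
* *an H-field embedding $K\to C[[M]]$ that fixes $C$ and $M$ and has truncation closed image.*

**Corollary A1.** *Every real closed ω-free H-field embeds into an H-field $C[[M]]$ with strongly linear derivation and the same constant field and value group.*

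**Corollary A2.** *Theorem A applies to every maximal Hardy field. One can also arrange that $\log M$ is the set of germs with purely infinite expansion, and that $\exp\varepsilon$ expands as $\sum\varepsilon^n/n!$ for $\varepsilon\prec1$.*

Thus the germs of a maximal Hardy field have transfinite asymptotic expansions in a single scale. An expansion determines its germ and can be differentiated term by term, and all its partial sums are again germs of the field.

**Theorem B.** *Every closed H-field with small derivation and constant field $\mathbb R$ is isomorphic to an initial differential subfield of $\mathbf{No}$ with the Berarducci–Mantova derivation. In particular this holds for every maximal Hardy field.*

**Theorem C.** *Let $E\supseteq\mathbb R$ be a truncation closed differential subfield of $\mathbb T$.*

1. *The field of all elements of $\mathbb T$ that are differentially algebraic over $E$ is truncation closed.*
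2. *If $E$ has asymptotic integration, then $\mathbb T$ contains exactly one truncation closed newtonization of $E$.*
3. *The Liouville closure of $E$ in $\mathbb T$ is truncation closed.*

No splitting hypothesis is needed here. On the other hand, ω-freeness cannot be dropped from Corollary A1.

**Proposition D.** *Let $z=\int_0^x(e^t-1)t^{-1}\,dt$. The Hardy field $\mathbb R(x,e^x,z)$ has no valued differential field embedding into a Hahn field over its value group, or over the divisible hull of that group, carrying a strongly linear derivation of Hardy type.*

So the conjecture in [Ma] fails if the value group may be enlarged only to its divisible hull. The series derivations of [KM, Ma] also obey a Leibniz rule for infinite products, which we do not consider.

The main new tool is Proposition 3.3. Under a support condition on logarithmic derivatives, the differential field generated by a suitable series $g$ is a tower of truncation closed fields $E(g)\subseteq E(g,g')\subseteq\cdots$. Kaplansky's purely algebraic uniqueness theorem then applies one derivative at a time. The organization of the embedding arguments and the iteration in Lemma 4.2 follow [ADH, Chapter 16]. The iterated logarithms in Section 7 follow ideas of [Re, EK].

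## 2. Conventions and quoted results

### Series

Let $C$ be a real closed field and $M$ an ordered abelian group, written multiplicatively. For $f\in C[[M]]$ and $m\in M$ put $f|_m=\sum_{p\succ m}f_pp$. The *truncations* of $f$ are $f$ itself and the *proper* truncations $f|_m$ with $m\in\operatorname{supp}f$. Thus $g$ is a truncation of $f$ iff $f-g\prec\operatorname{supp}g$.

If $F\supseteq C$ is a truncation closed subfield, put $M_F=F\cap M$. Then $F\subseteq C[[M_F]]$. We use two facts from [MR, D].

**(T1)** The subfield generated by a truncation closed set is truncation closed.

**(T2)** The henselization and the relative algebraic closure of $F$ in $C[[M]]$ are truncation closed.

A *limit over $F$* is a series $g\notin F$ whose support has no least element and whose proper truncations all lie in $F$. An element $y$ of a valued extension of $F$ *realizes* $g$ if
$$y-g|_m\preccurlyeq m\qquad\text{for all }m\in\operatorname{supp}g.$$
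In that case $y-g|_m\asymp m$ for these $m$. A series realizes $g$ iff it has $g$ as a truncation.

**Lemma 2.1.** *Suppose the limit $g$ is transcendental over $F$ and $y$ realizes $g$. Then $g\mapsto y$ defines a valued field isomorphism $F(g)\to F(y)$ over $F$.*

*Proof.* The proper truncations of $g$ form a pseudo-Cauchy sequence with pseudolimits $g$ and $y$. It has no pseudolimit in the henselization $F^h$, since (T2) would then put $g$ in $F^h$. As $F^h$ is algebraically maximal, the sequence is of transcendental type. Now apply [Ka, Theorem 2]. ∎

### H-fields

We use the terminology of [ADH]. In particular $f^\dagger=f'/f$, the valuation is $v$, the value group of $K$ is $\Gamma_K$, and "d-algebraic" means differentially algebraic. All H-fields in an argument have the same real closed constant field $C$. Subfields contain $C$, and embeddings fix $C$.

In any H-field the following hold:

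* $f'\prec u^\dagger$ whenever $f\preccurlyeq1\prec u$;
* $1\prec u\preccurlyeq w$ implies $u^\dagger\preccurlyeq w^\dagger$;
* for nonzero $f\not\asymp1$, we have $f\succ1$ iff $f^\dagger>0$.

An element $p\in K$ is *active* if $p\succcurlyeq u^\dagger$ for some $u\succ1$ in $K$. The inactive elements form an additive group containing $f'$ for all $f\preccurlyeq1$. If $p$ is active and $p\preccurlyeq q$, then $(p/q)'\prec p$, and therefore
$$q^\dagger-p^\dagger\prec q.\tag{2.1}$$

We call $E$ *coinitial* in $K$ if for each $f\succ1$ in $K$ there is $u\in E$ with $1\prec u\preccurlyeq f$. We need the following results of [ADH].

**(F1)** (§§11.6–11.7.) Let $E$ be ω-free. Then $E$ is ungrounded: there is no $\preccurlyeq$-least $u^\dagger$ with $u\succ1$. Every inactive element is $\preccurlyeq\varepsilon'$ for some $\varepsilon\prec1$ in $E$. Hence an element of $E$ is active in $E$ iff it is active in any given extension. Finally, for each $b\in E$ there is $u\succ1$ in $E$ with $b-u^{\dagger\dagger}\succcurlyeq u^\dagger$.

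**(F2)** (§11.7.) The following are ω-free: unions of chains of ω-free H-fields, ungrounded unions of chains of grounded H-fields, and coinitial H-subfields of ω-free H-fields.

**(F3)** (13.6.1.) If $K$ is a d-algebraic H-field extension of an ω-free $E$, then $K$ is ω-free and $E$ is coinitial in $K$.

**(F4)** (§14.5; see [PC] for nondivisible value groups.) An ω-free $E$ has an immediate d-algebraic newtonian extension, its *newtonization*, which embeds over $E$ into every ω-free newtonian extension of $E$. An ω-free newtonian H-field has no proper immediate d-algebraic extension.

Consequently every immediate d-algebraic extension $E_1$ of $E$ embeds over $E$ into every ω-free newtonian extension of $E$. Indeed, the newtonization of $E$ embeds into that of $E_1$, necessarily onto it.

**(F5)** (§14.2.) If $K$ is ω-free and newtonian, then its derivation is surjective, and every inactive element equals $(1+\varepsilon)^\dagger$ for some $\varepsilon\prec1$.

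**(F6)** (§14.5 and 16.0.3.) A closed H-field has no proper d-algebraic H-field extension with the same constants. Let $E$ be an ω-free H-subfield of a closed $L$, and let $E^{\rm da}$ be the field of elements of $L$ that are d-algebraic over $E$. Then $E^{\rm da}$ is closed, and every embedding of $E$ into a closed H-field extends to $E^{\rm da}$.

**(F7)** (16.1.5.) Let $E$ be closed and coinitial in $K$, and suppose no $E\langle f\rangle$ with $f\in K\setminus E$ is immediate over $E$. Let $y\in K\setminus E$, and let $z$ in an H-field extension of $E$ realize the same cut in the ordered set $E$. Then $y\mapsto z$ defines an H-field isomorphism $E\langle y\rangle\to E\langle z\rangle$ over $E$.

## 3. The transfer principle

**Definition.** A *series H-field* is an H-field $L$ that, as an ordered field, is a truncation closed subfield of some $C[[M]]$ containing $C$ and $M$, and that satisfies:

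**(S1)** for $f\in L$, the family $(f_mm')_{m\in M}$ is summable with sum $f'$;

**(S2)** for $m\in M$, every monomial in $\operatorname{supp}m^\dagger$ is active.

The field $\mathbb T$ is a series H-field. To check (S2), put $\ell_0=x$ and $\ell_{k+1}=\log\ell_k$. A transmonomial has the form $m=\ell_k^re^\varphi$, where $\varphi$ is purely infinite and its monomials have smaller exponential height over $\ell_k$. Each monomial of $m^\dagger=r\ell_k^\dagger+\varphi'$ is either $\ell_k^\dagger$ or of the form $qp$ with $q\in\operatorname{supp}\varphi$ and $p\in\operatorname{supp}q^\dagger$. Since $q\succ1$, induction on the height gives (S2).

In this section $L$ is a series H-field.

**Lemma 3.1.** *Let $f\in L$ and $q\in\operatorname{supp}f'$. Using (S1), write $q=mp$ with $m\in\operatorname{supp}f$ and $p\in\operatorname{supp}m^\dagger$. Put*
$$a=f|_m,\qquad D=a'+m^\dagger(f-a).$$
*Then $f'-D\prec q$. In particular $f'|_q=D|_q$.*

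*Proof.* We have $f'-D=m\cdot\big((f-a)/m\big)'$. Since $(f-a)/m\preccurlyeq1$ and $p$ is active, this is $\prec mp$. ∎

**Lemma 3.2.** *Let $F$ be a truncation closed subfield of $L$ with $m^\dagger\in F$ for all $m\in M_F$. Then the differential field generated by $F$ is truncation closed and has monomial group $M_F$.*

*Proof.* By (S1), this differential field lies in $C[[M_F]]$. Let $F_1$ be its largest truncation closed subfield, which exists by (T1). If $F_1$ is not closed under differentiation, choose $f\in F_1$ with $f'\notin F_1$ whose support has minimal order type. Each element $D$ from Lemma 3.1 lies in $F_1$, so all proper truncations of $f'$ do. Then $F_1(f')$ is truncation closed, a contradiction. ∎

**Proposition 3.3.** *Let $E$ be an ω-free truncation closed differential subfield of $L$, and let $g\in L$ be a limit over $E$. Then $E\langle g\rangle$ is truncation closed with monomial group $M_E$. Suppose that $y$, in some H-field extension $K$ of $E$, realizes $g$.*

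(a) *If $g$ is d-transcendental over $E$, then $g\mapsto y$ defines an H-field isomorphism $E\langle g\rangle\to E\langle y\rangle$ over $E$. In particular, if $y$ is d-algebraic over $E$, then so is $g$.*

(b) *If $1,g,\dots,g^{(r)}$ are linearly independent over $E$, then so are $1,y,\dots,y^{(r)}$.*

*Proof.* By (S1) we have $E\langle g\rangle\subseteq C[[M_E]]$. Put $E_n=E(g,\dots,g^{(n-1)})$. We claim that $E_n$ is truncation closed and contains all proper truncations of $g^{(n)}$.

This holds for $n=0$. If it holds for $n$, then $E_{n+1}$ is truncation closed by (T1). It contains the derivatives of all elements of $E_n$, hence each $D$ of Lemma 3.1 for $f=g^{(n)}$. This proves the claim and the first assertion.

(a) We construct compatible valued field embeddings $\sigma:E_{n+1}\to K$ over $E$ with $\sigma g^{(i)}=y^{(i)}$ for $i\le n$. Lemma 2.1 handles $n=0$.

Suppose $\sigma$ is given on $E_{n+1}$, and put $f=g^{(n)}$ and $z=y^{(n)}$. Note that $\sigma(a')=(\sigma a)'$ for $a\in E_n$. The series $f'$ is transcendental over $E_{n+1}$. Its support has no least element, since otherwise $f'$ would be a proper truncation plus an element of $E$. So $f'$ is a limit over $E_{n+1}$.

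Let $q\in\operatorname{supp}f'$, and take $m,p,a,D$ as in Lemma 3.1. Then $a\in E_n$, so $\sigma D=(\sigma a)'+m^\dagger(z-\sigma a)$. Also $z-\sigma a=\sigma(f-a)\preccurlyeq m$. By (F1), $p$ is active in $E$ and hence in $K$. Therefore
$$z'-\sigma D=m\cdot\big((z-\sigma a)/m\big)'\prec mp=q.$$
Since $D-f'|_q\preccurlyeq q$ holds in $E_{n+1}$, we obtain
$$z'-\sigma(f'|_q)\preccurlyeq q.\tag{3.1}$$
Thus $z'$ realizes $f'$ along $\sigma$, and Lemma 2.1 extends $\sigma$ by $f'\mapsto z'$.

The union of these maps is an isomorphism of valued differential fields. It preserves the ordering because $E\langle g\rangle$ is immediate over $E$.

(b) Repeat the argument with $V_n=E+Eg+\dots+Eg^{(n-1)}$ in place of $E_n$, and with $\sigma$ a valuation-preserving $E$-linear map. The formula for $D$ and the proof of (3.1) use only $E$-linear operations. So we need only substitutes for (T1) and Lemma 2.1. Let $V\supseteq E$ be a truncation closed $E$-subspace of $C[[M_E]]$ containing all proper truncations of a series $f\in C[[M_E]]\setminus V$.

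First, $V+Ef$ is truncation closed. Indeed, let $b\in E$ and $q\in\operatorname{supp}(bf)$. Write $q=mp$ with $m\in\operatorname{supp}b$ and $p\in\operatorname{supp}f$. Since $(b-b|_m)(f-f|_p)\preccurlyeq q$,
$$(bf)|_q=(b|_m\cdot f)|_q+\big((b-b|_m)\cdot f|_p\big)\big|_q.$$
This lies in $V+Ef$, by induction on the order type of $\operatorname{supp}b$.

Second, suppose $\sigma$ is defined on $V$ and $z-\sigma(f|_m)\preccurlyeq m$ for all $m\in\operatorname{supp}f$. Let $w\in V$. The support of $f$ has no least element and $f$ is not a truncation of $w$, so $w-f|_m\succ m$ for some $m\in\operatorname{supp}f$. Then
$$v(w-f)=v(w-f|_m)=v(\sigma w-z).$$
So $f\mapsto z$ extends $\sigma$ to a valuation-preserving, hence injective, $E$-linear map on $V+Ef$. ∎

## 4. Two kinds of new elements

Here $E\subseteq K$ are H-fields, and $E$ is also a truncation closed subfield of $C[[M_E]]$.

**Lemma 4.1.** *Each $y\in K\setminus E$ is of exactly one of the following types:*

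(I) *$y$ realizes a limit $g\in C[[M_E]]$ over $E$;*

(II) *$y=b+z$ with $b\in E$, $vz\notin\Gamma_E$ and $z\prec\operatorname{supp}b$.*

*Proof.* We build series $b_\alpha\in E$, each a proper truncation of the later ones, with $y-b_\alpha\prec\operatorname{supp}b_\alpha$. Start with $b_0=0$. If $v(y-b_\alpha)\notin\Gamma_E$, we have (II). Otherwise $y-b_\alpha\sim cm$ with $c\in C^\times$ and $m\in M_E$, and we put $b_{\alpha+1}=b_\alpha+cm$.

At a limit stage let $g$ be the sum of the terms found so far. If $g\notin E$, we have (I). Otherwise continue with $g$. The process must stop.

Suppose (I) holds and $b\in E$. Then $g$ is not a truncation of $b$, so $b-g|_m\succ m$ for some $m\in\operatorname{supp}g$. Hence $v(y-b)=v(g|_m-b)\in\Gamma_E$, which excludes (II). ∎

If $K$ is a series H-field in which $E$ is truncation closed, then the $g$ in (I) is a truncation of $y$, so it lies in $K$.

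**Lemma 4.2.** *Suppose $E\ne K$, $E$ is coinitial in $K$, and every element of $K\setminus E$ has type (II). Then one of the following holds.*

(α) *There are $y\in K^{>0}$ and $b\in E$ such that $vy\notin\Gamma_E$ and $y^\dagger-b$ is inactive.*

(β) *There are $y_n\in K^{>0}$ and $b_n\in E$ $(n\in\mathbb N)$ such that $y_n^\dagger=b_n\pm y_{n+1}$, each $y_{n+1}$ is active and $\prec\operatorname{supp}b_n$, and no nontrivial integer combination of the $vy_n$ lies in $\Gamma_E$.*

*Proof.* Assume (α) fails, and choose $y_0>0$ with $vy_0\notin\Gamma_E$. Given $y_n>0$ with $vy_n\notin\Gamma_E$, we have $y_n^\dagger\notin E$. Write $y_n^\dagger=b_n\pm y_{n+1}$ as in (II), with $y_{n+1}>0$. Then $y_{n+1}$ is active, since (α) fails.

Let $n\ge1$. By coinitiality there is an active $p\in E$ with $p\preccurlyeq y_n$. Since $vy_{n+1}\notin\Gamma_E$, (2.1) gives
$$y_{n+1}\preccurlyeq(b_n-p^\dagger)\pm y_{n+1}=y_n^\dagger-p^\dagger\prec y_n.$$

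Now suppose $w=a\prod y_n^{k_n}\asymp1$, where $a\in E^\times$ and $j$ is least with $k_j\neq0$. Then $w^\dagger$ is inactive. But $w^\dagger$ is the sum of an element of $E$ and of $\sum\pm k_ny_{n+1}\asymp y_{j+1}$. So $w^\dagger\succcurlyeq y_{j+1}$ is active, a contradiction. ∎

## 5. Differential-algebraic closure

Let $L$ be a series H-field and $F$ an ω-free truncation closed differential subfield. We form $F^{\rm da}$ inside $L$.

**Lemma 5.1.**

(i) *If $y\in L^\times$ has leading monomial $m$, and $y^\dagger-b$ is inactive for some $b\in F$, then $m^\dagger\in F$.*

(ii) *If $F^{\rm da}\neq F$, then $F^{\rm da}$ contains a limit over $F$, or a monomial $m\notin F$ with $m^\dagger\in F$.*

(iii) *If $L$ is ω-free and newtonian and $F^{\rm da}$ contains no limit over $F$, then $F$ is newtonian.*

*Proof.* (i) The element $b-m^\dagger$ is inactive, so it is $\prec\operatorname{supp}m^\dagger$ by (S2). Thus $m^\dagger$ is a truncation of $b$.

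(ii) If some element of $F^{\rm da}\setminus F$ has type (I), its limit lies in $F^{\rm da}$ by Proposition 3.3(a). Otherwise Lemma 4.2 applies to $F\subseteq F^{\rm da}$, by (F3). In case (β) the $y_n\in F\langle y_0\rangle$ would be algebraically independent over $F$, although $y_0$ is d-algebraic. So (α) holds. By (F1) and (F3), $y^\dagger-b$ remains inactive in $L$, and (i) applies.

(iii) Embed the newtonization of $F$ into $L$ over $F$. An element of the image outside $F$ would have type (I), and its limit would lie in $F^{\rm da}$ by Proposition 3.3(a). ∎

**Theorem 5.2.** *If $E$ is an ω-free truncation closed differential subfield of a series H-field, then $E^{\rm da}$ is truncation closed.*

*Proof.* Take a maximal truncation closed differential field $F$ with $E\subseteq F\subseteq E^{\rm da}$. It is ω-free by (F3). If $F\ne E^{\rm da}$, Lemma 5.1(ii) gives a limit $g$ or a monomial $m$. Then $F\langle g\rangle$ or $F(m)$ contradicts maximality, by Proposition 3.3 or (T1). ∎

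**Proof of Theorem C.** (1) The differential field $E(\ell_0,\ell_1,\dots)$ is truncation closed and d-algebraic over $E$. It is coinitial in $\mathbb T$, hence ω-free. Apply Theorem 5.2.

(2) The field $E$ is ungrounded. Given $u>\mathbb R$ in $E$, choose $u_1\succ1$ in $E$ with $u_1^\dagger\prec u^\dagger$. From $(1/\log u)'\prec u_1^\dagger$ we get $1\prec u^\dagger/u_1^\dagger\prec(\log u)^2$. Iterating shows that $E$ is coinitial in $\mathbb T$, so $E$ is ω-free.

Put $F=E^{\rm da}\cap\mathbb R[[M_E]]$. This is a truncation closed immediate d-algebraic extension of $E$. Every limit over $F$ lies in $\mathbb R[[M_E]]$, so $F$ is newtonian by Lemma 5.1(iii). By (F4) it is a newtonization of $E$. Any truncation closed newtonization of $E$ in $\mathbb T$ has monomial group $M_E$. So it lies in $F$, and equals $F$ by (F4).

(3) Let $\Lambda$ be the Liouville closure. It contains all solutions in $\mathbb T$ of first-order linear equations over $\Lambda$. Let $F\supseteq E(\ell_0,\ell_1,\dots)$ be a maximal truncation closed differential subfield of $\Lambda$. Then $F$ is coinitial in $\mathbb T$, hence ω-free, and it is real closed by (T2). It suffices to rule out $y\in\mathbb T\setminus F$ with $y'\in Fy+F$.

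If $y$ has type (I), its limit $g$ satisfies $g'\in Fg+F$ by Proposition 3.3(b). Then $F\langle g\rangle\subseteq\Lambda$ contradicts maximality.

If $y$ has type (II), we may assume $vy\notin\Gamma_F$. Write $y^\dagger=a+w$, where $w=b/y$ and $a,b\in F$.

* If $w$ is inactive, Lemma 5.1(i) lets us adjoin the leading monomial of $y$ to $F$ inside $\Lambda$, contradicting maximality.
* If $w$ is active, take an active $p\in F$ with $p\preccurlyeq w$. Then $w^\dagger-p^\dagger\in-w+F$ and $vw\notin\Gamma_F$. Hence $w^\dagger-p^\dagger\succcurlyeq w$, contradicting (2.1). ∎

## 6. Embeddings into Hahn fields

The next lemma says that (S2) forces summability. For related criteria see [KM].

**Lemma 6.1.** *Let $E$ be an H-field which is an ordered subfield of $C[[M]]$, contains $M$, and satisfies (S2). Then $m\mapsto m'$ extends to a strongly linear derivation that makes $C[[M]]$ a series H-field.*

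*Proof.* Let $S\subseteq M$ be reverse well-ordered, and suppose $(m')_{m\in S}$ is not summable. Then there are distinct pairs $(m_i,p_i)$ with $m_i\in S$, $p_i\in\operatorname{supp}m_i^\dagger$ and
$$m_0p_0\preccurlyeq m_1p_1\preccurlyeq\cdots.$$
Pass to a subsequence along which $(m_i)$ is constant or strictly decreasing. In both cases $(p_i)$ is strictly increasing, so $p_j\notin\operatorname{supp}m_0^\dagger$ for some $j$. Then $q=m_j/m_0\prec1$ and $p_j\in\operatorname{supp}q^\dagger$. As $p_0$ is active, $qp_j\preccurlyeq q'\prec p_0$. This says $m_jp_j\prec m_0p_0$, a contradiction.

Hence $f\mapsto\sum f_mm'$ is defined, and it is strongly linear by [H1, Proposition 3.5]. The Leibniz rule extends from monomials by strong linearity. If $cm$ is the largest nonconstant term of $f$, then $f'\sim cm'$. So the constant field is $C$, and $f>C$ implies $f'>0$. ∎

**Lemma 6.2.** *Let $E$ be a series H-field and $K$ an H-field extension. Let $y_i\in K^{>0}$ be such that no nontrivial integer combination of the $vy_i$ lies in $\Gamma_E$. Let $M_1$ be the group generated by $M_E$ and the $y_i$. Then $E_1=E((y_i)_i)$ is naturally a truncation closed subfield of $C[[M_1]]$. If each $y_i^\dagger$ lies in $E_1$ and its support consists of active elements of $E_1$, then $E_1$ is a series H-field.*

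*Proof.* The terms of a polynomial over $E$ in the $y_i$ have distinct valuations, both in $K$ and in $C[[M_1]]$. This gives the identification, and (T1) gives truncation closedness. Condition (S2) passes from generators to $M_1$. The derivation of Lemma 6.1 agrees with that of $E_1$ on $E$ and on the $y_i$, hence on $E_1$. ∎

**Logarithmic sequences.** Suppose the derivation of $K$ is surjective and $w\in K$ satisfies $w>C$. Choose $w_0=w$ and $w_{n+1}\in K$ with $w_{n+1}'=w_n^\dagger$. Inductively $w_{n+1}>C$, because its derivative is positive and active. Moreover
$$w_n^\dagger=w^\dagger/(w_1\cdots w_n),\qquad w_0^\dagger\succ w_1^\dagger\succ\cdots.$$

**Lemma 6.3.** *Let $E$ be an ω-free series H-field such that no limit over $E$ in $C[[M_E]]$ is d-algebraic over $E$. Let $K\supseteq E$ have surjective derivation, and let $w\in K$ satisfy $w>C$ and $w\prec u$ for all $u\succ1$ in $E$. Then $E_1=E\langle w_0,w_1,\dots\rangle$ is ω-free and has a series H-field structure extending that of $E$. Up to isomorphism over $E$, the H-field $E_1$ does not depend on $K$ or the $w_n$.*

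*Proof.* Put $\gamma=w^\dagger$ and $y=\gamma^\dagger$. For $u\succ1$ in $E$ we have $\gamma\prec u^\dagger$, since $E$ is ungrounded. So (2.1) gives $y-u^{\dagger\dagger}\prec u^\dagger$. Given $b\in E$, choose $u$ as in (F1). Then
$$y-b\ \sim\ u^{\dagger\dagger}-b\ \succcurlyeq\ u^\dagger\ \succ\ \gamma.\tag{6.1}$$
Thus $y\notin E$ and $y$ has type (I). Taking $b=g|_m$ in (6.1) shows that all monomials of its limit $g$ are active in $E$. By Proposition 3.3 we may identify $E\langle y\rangle$ with the series H-field $E\langle g\rangle$.

Consider a formally nontrivial product $f=a\gamma^kw_0^{k_0}\cdots w_n^{k_n}$ with $a\in M_E$ and integer exponents.

* If $(a,k)\ne(1,0)$, then $f^\dagger\sim a^\dagger+ky\succ\gamma$. For $k\ne0$ this uses (6.1).
* Otherwise $f^\dagger\sim k_jw_j^\dagger$, where $j$ is least with $k_j\ne0$.

In both cases $f^\dagger\succcurlyeq w_n^\dagger$ is active, so $f\not\asymp1$. Hence Lemma 6.2 applies to $E\langle y\rangle$ and $\gamma,w_0,w_1,\dots$, because $\gamma^\dagger=g$ and each $w_n^\dagger$ is an active monomial. The same computation shows that each differential field $E\langle y\rangle(\gamma,w_0,\dots,w_n)$ is grounded and that their union $E_1$ is not. So $E_1$ is ω-free.

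By (6.1), the series $g$ and the sign of each $f^\dagger$ depend only on $E$. These signs determine the ordering of the new monomial group. They and $g$ therefore determine the H-field $E_1$. ∎

**Proof of Theorem A.** A *chart* consists of an ω-free H-subfield $E\subseteq K$, a subgroup $M\subseteq E^{>0}$, and an identification of $E$ with a series H-field in $C[[M]]$ that fixes $C$ and $M$. Charts are ordered by extension. By (F2), unions of chains of charts are charts.

*A chart exists.* Take $x\in K$ with $x'=1$ and, after subtracting a constant, $x\not\asymp1$. Choose $w\in\{\pm x,\pm x^{-1}\}$ with $w>C$. Then $w^\dagger=w^{\pm1}$. A nontrivial product of integer powers of the $w_n$ has logarithmic derivative $\asymp w_j^\dagger$, where $j$ is the least index occurring. As in the previous proof, Lemma 6.2 and (F2) make $C(w_0,w_1,\dots)$ a chart.

Let $E\subseteq C[[M]]$ be a maximal chart, and give $C[[M]]$ the derivation of Lemma 6.1. We show that $E=K$.

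*Step 1: $E$ is real closed.* Let $M_1$ be the divisible hull of $M$ in $K^{>0}$. Identify the real closure of $E$ in $K$ with its real closure in $C[[M_1]]$. It is truncation closed by (T2) and ω-free by (F3). It satisfies (S2) because $(m^{1/n})^\dagger=m^\dagger/n$. It satisfies (S1) by Lemma 6.1, because derivations extend uniquely to algebraic extensions. So it is a chart, and equals $E$.

*Step 2: no limit $g\in C[[M]]$ over $E$ is d-algebraic over $E$.* Otherwise $E\langle g\rangle$ is a truncation closed immediate d-algebraic extension of $E$. It is ω-free by (F3) and embeds into $K$ over $E$ by (F4). This gives a larger chart.

*Step 3: $E$ is coinitial in $K$.* Otherwise Lemma 6.3 gives a larger chart. By (F2), all H-fields between $E$ and $K$ are therefore ω-free.

*Step 4: no $y\in K\setminus E$ has type (I).* Its limit $g$ would be d-transcendental by Step 2. Proposition 3.3 would then make $E\langle y\rangle\cong E\langle g\rangle$ a larger chart.

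*Step 5.* Suppose $E\neq K$, and apply Lemma 4.2. In case (β), Lemma 6.2 makes $E(y_0,y_1,\dots)$ a larger chart.

In case (α), let $b_1\in E$ be the truncation of $b$ consisting of its active terms. Then $y^\dagger-b_1$ is inactive, so by (F5) it equals $(1+\varepsilon)^\dagger$ with $\varepsilon\prec1$. Put $m=y/(1+\varepsilon)$, so that $m^\dagger=b_1$. Since $\Gamma_E$ is divisible and $vm\notin\Gamma_E$, Lemma 6.2 makes $E(m)$ a larger chart.

Both cases contradict maximality, so $E=K$. ∎

**Proof of Corollary A1.** The newtonization is immediate and henselian, hence real closed. Apply Theorem A to it. ∎

**Proof of Corollary A2.** A maximal Hardy field $K$ is closed [ADH3], so the proof of Theorem A makes it a series H-field. For $m\in M$ write
$$\log m=\varphi+c(m)+\varepsilon,$$
with $\varphi$ purely infinite, $c(m)\in\mathbb R$ and $\varepsilon\prec1$. By (S1) and (S2), all monomials of $\varepsilon'=m^\dagger-\varphi'$ are active. But $\varepsilon'$ is inactive, so $\varepsilon=0$.

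The map $c$ is a homomorphism. Replacing each $m$ by $e^{-c(m)}m$ rescales coefficients and preserves the series H-field structure. Now $\log M$ consists of purely infinite elements. Both $\log M$ and the group of all purely infinite elements are additive complements of the valuation ring, so they coincide.

Finally, let $\varepsilon\prec1$. Both $\exp\varepsilon$ and $\sum\varepsilon^n/n!$ are $\sim1$ and have logarithmic derivative $\varepsilon'$ in $\mathbb R[[M]]$, so they are equal. ∎

**Proof of Proposition D.** Regard $F=\mathbb R(x,e^x)$ as a truncation closed subfield of $\mathbb R[[x^{\mathbb Z}e^{\mathbb Zx}]]$. Integration by parts shows that $z$ realizes the limit
$$g=e^x\sum_{n\ge0}n!\,x^{-n-1}.$$
The sum diverges, so it is transcendental over $\mathbb R(x)$. As $e^x$ is transcendental over $\mathbb R((x^{-1}))$, the series $g$ is transcendental over $F$. By Lemma 2.1, the value group of $F(z)$ is generated by $vx$ and $ve^x$.

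Suppose an embedding as in the statement exists, and identify $F(z)$ with its image. The displayed sum, formed in the target Hahn field, defines an element $\tilde g$. Strong linearity gives $\tilde g'=e^x/x$. So $\lambda=\tilde g-z$ satisfies $\lambda'=1/x=x^\dagger$.

Derivations of Hardy type satisfy $f'\prec u^\dagger$ for $f\preccurlyeq1\prec u$. Hence $\lambda\succ1$, and so $\lambda^\dagger\prec1/x$. But $\lambda^k\asymp x^ie^{jx}$ for some $k\ge1$ and $(i,j)\ne(0,0)$. This gives $\lambda^\dagger\asymp j+i/x\succcurlyeq1/x$, a contradiction. ∎

## 7. Initial embeddings into the surreal numbers

### Background

We write $\le_s$ for the simplicity order. A set is *initial* if it contains the $\le_s$-predecessors of its elements. The simplest number between sets $A<B$ is $\{A\mid B\}$. The symbols $a^L,a^R$ range over the left and right predecessors of $a$. Every proper predecessor of $\{A\mid B\}$ is $\le_s$ some element of $A\cup B$. Every truncation of $y$ is $\le_s y$.

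The monomials of $\mathbf{No}$ are the numbers $\omega^a$. Gonshor [Go, Chapter 10] defines an increasing bijection $h:\mathbf{No}\to\mathbf{No}^{>0}$ satisfying
$$\log\omega^{\sum r_i\omega^{b_i}}=\sum r_i\,\omega^{h(b_i)},\tag{7.1}$$
$$h(b)=\{0,\,h(b^L)\mid h(b^R),\,\omega^b/k\},\qquad h^{-1}(a)=\{c,\,h^{-1}(a^L)\mid h^{-1}(a^R)\}.\tag{7.2}$$
Here $k$ ranges over the positive integers, $a\asymp\omega^c$, and only positive $a^L$ are used.

We recall the Berarducci–Mantova derivation from [BM] and [ADH1, §§1–2]. For an ordinal $\beta$ put $\ell_\beta=\omega^{\omega^{-\beta}}$, so that $\log\ell_\beta=\ell_{\beta+1}$. A number $\mu>\mathbb R$ is *log-atomic* if all its iterated logarithms $\log_j\mu$ $(j\ge0)$ are monomials. For such $\mu$,
$$\log\mu'=\sum_{j\ge1}\log_j\mu-\sum_{\beta<\delta}\ell_{\beta+1},\tag{7.3}$$
where $\beta<\delta$ iff $\ell_\beta\ge\log_j\mu$ for some $j$. In particular $\log\ell_\alpha'=-\sum_{\beta<\alpha}\ell_{\beta+1}$.

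A *path* of a purely infinite $f$ is a sequence $P$ in which $P(0)$ is a term of $f$, and $P(n+1)$ is a term of the logarithm of the monomial of $P(n)$. Its derivative is $P(0)\cdots P(n-1)P(n)'$ if some $P(n)$ is log-atomic, and $0$ otherwise. The path derivatives form a summable family with sum $f'$. The derivation is strongly linear and satisfies $(e^f)'=f'e^f$.

Each nonzero path derivative is $\succcurlyeq\mu'$ for some log-atomic $\mu$, so it is active. Applying this to $m^\dagger=(\log m)'$ gives (S2). Thus $\mathbf{No}$ is a series H-field, except that it is a proper class. This is harmless, since all supports and all subfields below are sets. It is closed by [ADH1].

### Tidy fields

For $X\subseteq\mathbf{No}$ put $e(X)=\{a:\omega^a\in X\}$. Call an $\mathbb R$-subspace $V$ *good* if it is truncation closed and $e(V)$ is initial. The next lemma is essentially in [Eh].

**Lemma 7.1.** *Good subspaces are initial.*

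*Proof.* Let $V^*$ be the largest initial subset of $V$. If $\{A\mid B\}\in V$ and $A\cup B\subseteq V^*$, then $\{A\mid B\}\in V^*$.

Induction on Conway's recursive formulas therefore shows that $V^*$ is closed under negation, addition and multiplication by reals. Induction on $\omega^a=\{0,k\omega^{a^L}\mid\omega^{a^R}/k\}$ shows that $\omega^a\in V^*$ for $a\in e(V)$.

Finally, a nonzero series $f$ whose support has no least element equals
$$\{\,f|_m+(f_m-r)m\ \mid\ f|_m+(f_m+r)m\,\},$$
where $m$ ranges over $\operatorname{supp}f$ and $r$ over $\mathbb R^{>0}$. Induction on the order type of the support gives $V^*=V$. ∎

Call a subfield $F\supseteq\mathbb R$ *tidy* if it is truncation closed and $e(F)$ is a good subspace. Tidy fields are initial, by two applications of Lemma 7.1. By (7.1), a truncation closed $F$ is tidy iff $\log M_F$ is a truncation closed $\mathbb R$-subspace and
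$$\Delta(F):=e(e(F))=\{b:\omega^{h(b)}\in\log M_F\}$$
is initial. Write $F_\succ$ for the set of purely infinite elements of $F$.

**Lemma 7.2.** *If $E$ is a tidy ω-free differential subfield of $\mathbf{No}$, then $E^{\rm da}$ is tidy.*

*Proof.* Take a maximal tidy differential field $F$ between $E$ and $E^{\rm da}$. By Proposition 3.3, $E^{\rm da}$ contains no limit over $F$. So $F$ is newtonian by Lemma 5.1(iii), and closed under integration by (F5). Hence $\log m\in F_\succ$ for every monomial $m$ with $m^\dagger\in F$, in particular for $m\in M_F$.

The differential field $F_1=F(\exp F_\succ)\subseteq E^{\rm da}$ is thus truncation closed, with $\log M_{F_1}=F_\succ$. Therefore
$$\Delta(F_1)=h^{-1}\big(e(F)^{>0}\big)\supseteq\Delta(F).$$
If $a\in e(F)^{>0}$ and $a\asymp\omega^c$, then $c\in\Delta(F)$, and the predecessors of $a$ lie in $e(F)$. By (7.2) and induction on $a$, all predecessors of $h^{-1}(a)$ lie in $\Delta(F_1)$.

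So $F_1$ is tidy, and $F_1=F$. Consequently every monomial $m$ with $m^\dagger\in F$ lies in $F$. Lemma 5.1(ii) gives $F=E^{\rm da}$. ∎

### Proof of Theorem B

Let $K$ be as in the theorem. Consider pairs consisting of a tidy ω-free differential subfield of $\mathbf{No}$ and an H-field embedding of it into $K$. They form a set, because the elements of an initial set of size at most $|K|$ have length less than $|K|^+$. Unions of chains of pairs are pairs. By (F3) and (F6) we have:

(∗) *If $E_0\subseteq\mathbf{No}$ is ω-free and $F$ is a tidy differential field with $E_0\subseteq F\subseteq E_0^{\rm da}$, then any embedding $E_0\to K$ extends to a pair with domain $F$.*

Since $K$ has small derivation, an element $x\in K$ with $x'=1$ satisfies $x>\mathbb R$. So the first chart in the proof of Theorem A is isomorphic to $\mathbb R(\ell_n:n\in\mathbb N)$. The field $\mathbb R(\ell_n^r:n\in\mathbb N,\ r\in\mathbb R)$ is tidy, with $\Delta=\{0,-1,-2,\dots\}$. By (∗), a pair exists.

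Take a maximal pair, and identify its domain $E$ with a subfield of $K$. We must show that $E=K$.

By Lemma 7.2 and (F6), $E$ is closed. In particular it is closed under $\exp$ and $\log$, and no limit over $E$ is d-algebraic over $E$. Put $G=e(E)$ and $\Delta=\Delta(E)$. Then $\log M_E=E_\succ$ and $h(\Delta)=G^{>0}$.

Let $\alpha$ be the least ordinal with $-\alpha\notin\Delta$, that is, with $\ell_\alpha\notin E$. It is a nonzero limit ordinal. As $\Delta$ is initial, each $b\in\Delta$ begins with fewer than $\alpha$ minus signs, so $b>-\beta$ for some $\beta<\alpha$. Hence
$$\text{every }u\succ1\text{ in }E\text{ satisfies }u\succ\ell_\beta\text{ for some }\beta<\alpha.\tag{7.4}$$

**Step 1: $E$ is coinitial in $K$.** Suppose not. Apply Lemma 6.3 both in $K$ and, with $w_n=\ell_{\alpha+n}$, in $\mathbf{No}$. It shows that $E_0=E\langle\ell_{\alpha+n}:n\in\mathbb N\rangle$ is ω-free and embeds into $K$ over $E$.

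Put $s=-\log\ell_\alpha'=\sum_{\beta<\alpha}\ell_{\beta+1}$. Its proper truncations are the elements $-\log\ell_\beta'\in E$ with $\beta<\alpha$. Also $s\notin E$, since $\ell_\alpha\notin E$. So $s$ is a limit over $E$. By Proposition 3.3 and (T1),
$$F=E\langle s\rangle\big(e^{rs},\ \ell_{\alpha+n}^r:\ r\in\mathbb R,\ n\in\mathbb N\big)$$
is a truncation closed differential field between $E_0$ and $E_0^{\rm da}$. The space
$$\log M_F=E_\succ+\mathbb Rs+\sum_{n\ge1}\mathbb R\ell_{\alpha+n}$$
is truncation closed, and $\Delta(F)=\Delta\cup\{-(\alpha+n):n\in\mathbb N\}$ is initial. So $F$ is tidy, and (∗) contradicts maximality.

All H-fields between $E$ and $K$ are therefore ω-free.

**Step 2: every $y\in K\setminus E$ has type (II).** Otherwise $y$ realizes a limit $g\in\mathbb R[[M_E]]\subseteq\mathbf{No}$, which is d-transcendental over $E$. By Proposition 3.3, $E\langle g\rangle$ is tidy and isomorphic to $E\langle y\rangle$ over $E$. This contradicts maximality.

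Suppose from now on that $E\ne K$. Take $y\in K^{>0}$ with $vy\notin\Gamma_E$. Let $a_0$ be the simplest number between
$$\{a\in G:\omega^a\prec y\}\quad\text{and}\quad\{a\in G:\omega^a\succ y\}.$$
Then $m_0=\omega^{a_0}$ and $y$ realize the same cut in $E$. By (F7), the field $E_0=E\langle m_0\rangle$ is isomorphic to $E\langle y\rangle$ over $E$, so it is ω-free. By (F6), $N=E_0^{\rm da}\subseteq\mathbf{No}$ is closed and embeds into $K$ over $E$. Thus $E$ is coinitial in $N$, and every element of $N\setminus E$ has type (II).

**Step 3: the iterated logarithms of $m_0$.** We construct monomials $m_n=\omega^{a_n}\in N\setminus E$, together with $B_n\in E_\succ$ and $r_n\in\mathbb R^\times$, such that
$$\log m_n=B_n+r_nm_{n+1},\qquad 1\prec m_{n+1}\prec\operatorname{supp}B_n.\tag{7.5}$$
Put $b_n=h^{-1}(a_{n+1})$ and $G_n=G+\sum_{i<n}\mathbb R\omega^{b_i}$. We maintain two further properties: $G_n$ is good, and $a_n=\{X\mid Y\}$ for some $X,Y\subseteq G_n$. Both hold for $n=0$.

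Suppose $m_0,\dots,m_n$ have been constructed. The element $\log m_n\in N\setminus E$ has type (II), so
$$\log m_n=B_n+r_nm_{n+1}+(\text{smaller terms}),$$
where $B_n\in E_\succ$ is a truncation of $\log m_n$ and $m_{n+1}\succ1$ is a monomial outside $E$. By (7.1),
$$a_n=c_n+r_n\omega^{b_n}+(\text{smaller terms}),$$
where $c_n\in G$ is a truncation of $a_n$ and $b_n\notin\Delta$. For $n\ge1$ we have $m_{n+1}\preccurlyeq\log m_n\prec m_n$, so the $b_i$ strictly decrease. Hence $b_n$ lies outside the initial set
$$\Delta_n=e(G_n)=\Delta\cup\{b_0,\dots,b_{n-1}\}.$$

Let $b$ be the simplest number in the cut of $b_n$ over $\Delta_n$. Then $V=G_n+\mathbb R\omega^b$ is good, hence initial. Put $a^*=c_n+r_n\omega^b\in V$.

The numbers $a^*$ and $a_n$ realize the same cut over $G_n$. Indeed, let $d\in G_n$. If $c_n-d$ has leading exponent greater than $b_n$, then both $a_n-d$ and $a^*-d$ have the sign of $c_n-d$. Otherwise both have the sign of $r_n$.

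It follows that $a_n\le_sa^*$. So $a_n\in V$, which forces $b_n=b$. Then $a^*$ is a truncation of $a_n$, so $a^*\le_sa_n$, and therefore $a_n=a^*$. This proves (7.5) and $m_{n+1}\in N$. It also shows that $G_{n+1}=V$ is good and contains $a_0,\dots,a_n$.

Finally, the predecessors of $b_n$ lie in $\Delta_n$, and $h(\Delta_n)=G^{>0}\cup\{a_1,\dots,a_n\}$. So (7.2) expresses $a_{n+1}=h(b_n)$ with options in $G_{n+1}$. This completes the construction.

The field $F_0=E(m_n^r:n\in\mathbb N,\ r\in\mathbb R)\subseteq N$ is tidy, since it is truncation closed and $e(F_0)=\bigcup_nG_n$. With $t_{n+1}=r_nm_{n+1}$, differentiating (7.5) gives
$$m_n^\dagger=B_n'+t_{n+1}\,m_{n+1}^\dagger.\tag{7.6}$$
So a field containing $F_0$ and one $m_n^\dagger$ contains them all.

**Step 4: there is a tidy $F$ with $F_0\subseteq F\subseteq N$ and $m^\dagger\in F$ for all $m\in M_F$.**

*Case 1: no $m_n$ with $n\ge1$ is log-atomic.* The path $(t_1,t_2,\dots)$ of $\log m_0$ then has derivative $0$. Every other path consists of some $(t_1,\dots,t_n)$ followed by a path of $B_n$. Hence
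$$m_0^\dagger=\sum_{n\ge0}t_1\cdots t_nB_n'.$$
Let $q\in\operatorname{supp}m_0^\dagger$. Then $q=m_1\cdots m_n\nu p$ for some $n$, some $\nu\in\operatorname{supp}B_n$ and some $p\in\operatorname{supp}\nu^\dagger$. In particular $q\in M_{F_0}$. By (7.6),
$$m_0^\dagger-\sum_{j\le n+1}t_1\cdots t_jB_j'\ \asymp\ m_1\cdots m_{n+1}\,m_{n+2}'.\tag{7.7}$$

The number $\log(\nu/m_{n+1})=(\log\nu-B_{n+1})-t_{n+2}$ is positive. It is $\succcurlyeq m_{n+2}$, because the bracket lies in $E$ while $vm_{n+2}\notin\Gamma_E$. Hence $\nu\succ m_{n+1}m_{n+2}^2$. Since $p$ is active, we also have
$$p\succ(1/m_{n+2})'\asymp m_{n+2}'/m_{n+2}^2.$$
Multiplying these two estimates shows that (7.7) is $\prec q$.

Thus $m_0^\dagger|_q$ is a truncation of the finite sum in (7.7), and so lies in $F_0$. Therefore $F=F_0(m_0^\dagger)$ is truncation closed with $M_F=M_{F_0}$. By (7.6) it has the required properties.

*Case 2: $\mu=m_k$ is log-atomic for some $k\ge1$.* Then $m_{k+j}=\log_j\mu$, and (7.3) reads
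$$U:=\log\mu'=\sum_{j\ge1}m_{k+j}-\sum_{\beta<\delta}\ell_{\beta+1}\ \in N.$$
Since $E$ is coinitial in $N$, (7.4) shows that each $m_{k+j}$ is $\succ\ell_\beta$ for some $\beta<\alpha$. Hence $\delta\le\alpha$, and $\operatorname{supp}U\subseteq\log M_{F_0}\subseteq F_0$.

By the definition of $\delta$, each $q\in\operatorname{supp}U$ is $\succcurlyeq m_{k+j}$ for some $j$, and therefore $\succ\ell_\beta$ for some $\beta<\alpha$. So $U|_q$ is a finite sum of elements $m_{k+j}$ with $j\ge1$, plus an element $\log\ell_\eta'\in E_\succ$ with $\eta<\alpha$. Thus all proper truncations of $U$ lie in $\log M_{F_0}$.

It follows that $F_1=F_0(U,\ e^{rU}:r\in\mathbb R)\subseteq N$ is truncation closed. Moreover $\log M_{F_1}=\log M_{F_0}+\mathbb RU$ is truncation closed, and $\Delta(F_1)=\Delta(F_0)$. So $F_1$ is tidy.

Since $m_k^\dagger=e^U/m_k\in F_1$, (7.6) shows that $F_1$ contains the derivatives of all elements of $F_0$. By Lemma 3.1 it contains all proper truncations of $U'$, and by (S1) we have $\operatorname{supp}U'\subseteq M_{F_1}$. So $F=F_1(U')$ is truncation closed with $M_F=M_{F_1}$. As $(e^{rU})^\dagger=rU'$, it has the required properties.

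**Conclusion.** By Lemma 3.2, the differential field generated by $F$ is tidy. It lies between $E_0$ and $N=E_0^{\rm da}$, and it properly contains $E$. By (∗) this contradicts maximality. Hence $E=K$, and $E$ is initial. ∎

## References

[AD] M. Aschenbrenner, L. van den Dries, *Analytic Hardy fields*, arXiv:2311.07352.

[ADH] M. Aschenbrenner, L. van den Dries, J. van der Hoeven, *Asymptotic Differential Algebra and Model Theory of Transseries*, Ann. of Math. Stud. 195, Princeton, 2017.

[ADH1] —, *The surreal numbers as a universal H-field*, J. Eur. Math. Soc. 21 (2019); arXiv:1512.02267.

[ADH2] —, *On numbers, germs, and transseries*, Proc. ICM 2018; arXiv:1711.06936.

[ADH3] —, *The theory of maximal Hardy fields*, arXiv:2408.05232.

[ADH4] —, *Filling gaps in Hardy fields*, preprint, 2023.

[BM] A. Berarducci, V. Mantova, *Surreal numbers, derivations and transseries*, J. Eur. Math. Soc. 20 (2018).

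[Ca] S. Camacho, *Truncation in Differential Hahn Fields*, thesis, arXiv:1806.05309.

[D] L. van den Dries, *Truncation in Hahn fields*, in: Valuation Theory in Interaction, EMS, 2014.

[Eh] P. Ehrlich, *Number systems with simplicity hierarchies*, J. Symbolic Logic 66 (2001).

[EK] P. Ehrlich, E. Kaplan, *Surreal ordered exponential fields*, J. Symbolic Logic 86 (2021); arXiv:2002.07739.

[Fo] A. Fornasiero, *Embedding Henselian fields into power series*, J. Algebra 304 (2006).

[Go] H. Gonshor, *An Introduction to the Theory of Surreal Numbers*, Cambridge, 1986.

[H1] J. van der Hoeven, *Operators on generalized power series*, Illinois J. Math. 45 (2001).

[H2] —, *Transserial Hardy fields*, Astérisque 323 (2009).

[Ka] I. Kaplansky, *Maximal fields with valuations*, Duke Math. J. 9 (1942).

[KM] S. Kuhlmann, M. Matusinski, *Hardy type derivations on generalised series fields*, arXiv:0903.2197.

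[Ma] M. Matusinski, *On generalized series fields and exponential-logarithmic series fields with derivations*, arXiv:1209.4559.

[MR] M.-H. Mourgues, J.-P. Ressayre, *Every real closed field has an integer part*, J. Symbolic Logic 58 (1993).

[PC] N. Pynn-Coates, *Newtonian valued differential fields with arbitrary value group*, Comm. Algebra 47 (2019).

[Re] J.-P. Ressayre, *Integer parts of real closed exponential fields*, in: Arithmetic, Proof Theory, and Computational Complexity, Oxford, 1993.
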